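\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\FE{\mathrm{FE}}

\begin{document}

\title[Van der Waerden's Theorem and exponential patterns]
{Van der Waerden's Theorem and infinite monochromatic exponential patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nasso and Ragosta proved a version of \emph{Hindman's Theorem} for
exponentiation, and more generally for exponential-like operations on
commutative semigroups, by means of minimal idempotent ultrafilters and the
Central Sets Theorem. We give an elementary proof of about one page, in which
the only result quoted is the finite van der Waerden Theorem.
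The point is that every multiplicatively piecewise syndetic set $A\subseteq\N$
has an element $a$ for which the numbers $x$ with
$x,m^ax,\ldots,m^{\ell a}x\in A$ again form such a set, so that the choice can be
repeated indefinitely. The proof also shows that the hypotheses of
weak cancellativity and root-finiteness can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

By \emph{Hindman's Theorem} \cite{hi}, whenever $\N=\{1,2,\ldots\}$ is finitely
colored, some color contains all finite sums of distinct terms of an infinite
sequence. M. Di Nasso and M. Ragosta \cite{dr2} discovered that a similar
statement holds for exponentiation: some color contains all the numbers
$$a_1,\quad a_2,\quad {a_2}^{a_1},\quad a_3,\quad {a_3}^{a_1},\quad {a_3}^{a_2},\quad
{a_3}^{a_2a_1},\quad {a_3}^{{a_2}^{a_1}},\quad\ldots$$
generated by an increasing sequence. Their Main Theorem covers much larger
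patterns, and a whole class of non-associative operations on semigroups.
Its proof relies on the algebra of the space of ultrafilters.

In this note we derive that theorem, in full generality, directly from van der
Waerden's Theorem. No ultrafilters, central sets or dynamical systems appear, and
neither does Hindman's Theorem. Two observations make this possible. First,
the problem for an arbitrary semigroup either is trivial or can be solved among the
powers of one element, where the operation becomes $(a,b)\mapsto m^ab$ on $\N$.
Second, for this operation the sequence can be chosen one term at a time, and the
only thing to preserve is that the set of candidates for the next term is
multiplicatively piecewise syndetic.

The first section reviews earlier work and says which ideas we take from it.
The second fixes the notation and states the Main Theorem. The third recalls
piecewise syndetic sets, and proves the one property of them that we need.
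The fourth contains the proof of the Main Theorem, and the fifth two questions.

\section{The context}

The following classical result \cite{vdw} is our only tool. We write
$[W]=\{1,\ldots,W\}$.

\begin{itemize}
\item
\textbf{Van der Waerden's Theorem.}
\emph{For all $r,L\in\N$ there is $W\in\N$ such that every $r$-coloring of $[W]$
has a monochromatic progression $n,n+d,\ldots,n+Ld$ with $d\ge1$.}
\end{itemize}

Monochromatic triples $\{a,b,b^a\}$ were found by A. Sisto \cite{si} for two
colors, and by J. Sahasrabudhe \cite{sa} for any finite number of colors.
Sahasrabudhe obtained arbitrarily large finite patterns as well, also starting
from van der Waerden's Theorem. The device of coloring $n$ by the color of $2^n$,
which turns $b^a$ into $2^ab$, comes from his paper.

Infinite patterns are due to Di Nasso and Ragosta \cite{dr1,dr2}. The proof in
\cite{dr2} takes a minimal idempotent ultrafilter, forms the image of its tensor
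square under the given operation, and builds the sequence together with several
auxiliary ones, using a consequence of the Central Sets Theorem at each stage.
S. Goswami and S. K. Patra \cite{gp} gave another proof for the operation $m^ab$,
and extended the result to polynomial exponents. Their argument also starts from a
minimal idempotent ultrafilter, and it uses the $\mathrm{IP}_r^*$ form of the
polynomial van der Waerden Theorem.

The closest precedent for our argument is a different result of the same paper,
about a single triple.

\begin{itemize}
\item
(Goswami--Patra \cite{gp}).
\emph{For $m\ge2$, every multiplicatively piecewise syndetic set contains a triple
$\{a,b,m^ab\}$.}
\end{itemize}

Their first proof of this fact, which they credit to an anonymous
contributor, colors each exponent by a multiplier that sends the corresponding term
of a geometric progression into the set. The same coloring appears in our
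Lemma \ref{step}. To make the step repeatable, we apply van der Waerden's Theorem
at every point of a thick set and then use partition regularity, as
M. Beiglb\"ock \cite{be} did in his combinatorial proof of a theorem of Furstenberg
and Glasner. The iteration through nested sets is familiar from the Galvin--Glazer
proof of Hindman's Theorem (see \cite{hs}). What we contribute is the
combination of these ideas into a short elementary proof of the infinite theorem,
together with the reduction of the general case to $\N$.\footnote
{~Infinite exponential patterns are also related to the multiplicative structure of
$\N$ in \cite{gp}, by ultrafilter and dynamical methods. We claim no priority for
the statement of Theorem \ref{special} below.}

\section{Exponential-like operations}

The definitions in this section are those of \cite{dr2}. Let $S$ be a commutative
semigroup with identity, written additively. Thus $ns$ is the sum of $n$ copies of
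$s$, and $0s$ is the identity. A homomorphism $\theta:S\to(\N,\,\cdot\,)$
determines the \emph{exponential-like operation}
$$a*_\theta b=\theta(a)\,b.$$
For $S=(\N,\,\cdot\,)$ and $\theta(a)=a$ this is $b^a$. For
$S=(\N\cup\{0\},+)$ and $\theta(a)=m^a$ it is $m^ab$.

\begin{definition}
Let $N\in\N$, and let $\Phi=(f_n\mid n\ge2)$ be a sequence of functions
$f_n:S^{n-1}\to\N$.\footnote
{~In \cite{dr2} the domain of $f_n$ is written $\N^{n-1}$, but $f_n$ is evaluated
at elements of $S$. We allow arbitrary functions on $S^{n-1}$.}
Given a sequence $(a_n)_{n\in\N}$ in $S$, call integers
$\lambda_1,\ldots,\lambda_{k-1}$ \emph{admissible} if
$$0\le\lambda_i\le f_i(a_1,\ldots,a_{i-1})\quad\text{for all }i<k,$$
where for $i=1$ the upper bound is understood to be $N$. Put
$$\FE_{\theta,N,\Phi}(a_n)_{n=1}^\infty=
\Big\{\Big(\sum_{i<k}\lambda_ia_i\Big)*_\theta a_k\ \Big|\
k\in\N,\ \lambda_1,\ldots,\lambda_{k-1}\text{ admissible}\Big\}.$$
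\end{definition}

Since $\theta$ is a homomorphism, the elements of this set can be written as
\begin{equation}\label{element}
\Big(\sum_{i<k}\lambda_ia_i\Big)*_\theta a_k=
\Big(\prod_{i<k}\theta(a_i)^{\lambda_i}\Big)\,a_k .
\end{equation}
For $k=1$ this is just $a_1$.

\begin{theorem}[Main Theorem]\label{main}
Let $S$ be an infinite commutative semigroup with identity, let
$\theta:S\to(\N,\,\cdot\,)$ be a homomorphism, and let $N$ and $\Phi$ be as above.
For every finite coloring $S=C_1\cup\ldots\cup C_r$ there are a color $C_j$ and a
1-1 sequence $(a_n)_{n\in\N}$ with
$$\FE_{\theta,N,\Phi}(a_n)_{n=1}^\infty\subseteq C_j.$$
Moreover, for any $s\in S$ with $\theta(s)\ge2$, one can take $a_n=x_ns$ for an
increasing sequence $(x_n)_{n\in\N}$ in $\N$.
\end{theorem}

This contains the Main Theorem of \cite{dr2}, where $S$ is assumed in addition to be
weakly cancellative and root-finite. Their result on ordinary
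exponentiation follows at once.

\begin{corollary}
Let $X\subseteq\N$ be multiplicatively closed and contain some $s\ge2$. For all $N$
and $\Phi$ and every finite coloring of $\N$, there is an increasing sequence
$(a_n)_{n\in\N}$ such that the numbers
${a_k}^{{a_1}^{\lambda_1}\cdots\,{a_{k-1}}^{\lambda_{k-1}}}$, with $k\in\N$ and
$\lambda_1,\ldots,\lambda_{k-1}$ admissible, lie in $X$ and have the same color.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $(\N,\,\cdot\,)$ with $\theta(a)=a$. It gives
$a_n=s^{x_n}$ with $(x_n)$ increasing, and all the numbers in question are powers
of $s$.
\end{proof}

\section{Recalls on piecewise syndetic sets}

All notions of largeness below refer to multiplication. The letters $E,F,G,H$
denote finite nonempty subsets of $\N$. We write $tE=\{te\mid e\in E\}$,
$EF=\{ef\mid e\in E,\,f\in F\}$ and, for $A\subseteq\N$,
$$G^{-1}A=\{x\in\N\mid gx\in A\text{ for some }g\in G\}.$$

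\begin{definition}
A set $T\subseteq\N$ is \emph{thick} if for every $E$ there is $t\in\N$ with
$tE\subseteq T$. A set $A\subseteq\N$ is \emph{piecewise syndetic} if $G^{-1}A$ is
thick for some $G$.
\end{definition}

In particular $\N$ is piecewise syndetic. The next fact is well known and goes back
to T. C. Brown \cite{br}.

\begin{lemma}\label{partition}
If a finite union of subsets of $\N$ is piecewise syndetic, then so is one of them.
\end{lemma}

\begin{proof}
It is enough to treat two sets. Suppose that
$G^{-1}(A\cup B)=G^{-1}A\cup G^{-1}B$ is thick and that $B$ is not piecewise
syndetic. Then there is $F$ such that $uF\not\subseteq G^{-1}B$ for every $u\in\N$.
Given $E$, choose $t$ with $tEF\subseteq G^{-1}A\cup G^{-1}B$. For each $e\in E$
the set $teF$ must meet $G^{-1}A$, so $tE\subseteq(GF)^{-1}A$. Hence $(GF)^{-1}A$
is thick.
\end{proof}

\section{Proof of the main theorem}

\subsection{The special case of the operation $m^ab$ on natural numbers}

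The following lemma provides one term of the sequence and leaves room for the next.

\begin{lemma}\label{step}
Let $A\subseteq\N$ be piecewise syndetic, and let $m,\ell,M\in\N$. Then there is
$a\in A$ with $a>M$ such that the set
$$B_a=\{x\in\N\mid m^{\lambda a}x\in A\text{ for }\lambda=0,1,\ldots,\ell\}$$
is piecewise syndetic.
\end{lemma}

\begin{proof}
Fix $G$ such that $T=G^{-1}A$ is thick. Let $W$ be given by van der Waerden's
Theorem for $r=|G|$ and $L=\ell\cdot\max G$. Thickness, applied to the set
$(M+1)[W]$, gives $t>M$ with $t[W]\subseteq T$. Put
$$F=\{m^{tn}\mid n\in[W]\}\qquad\text{and}\qquad Y=\{y\in\N\mid yF\subseteq T\}.$$
The set $Y$ is thick, because $uEF\subseteq T$ implies $uE\subseteq Y$.

Let $y\in Y$. Color each $n\in[W]$ by the least $g\in G$ with $g\,m^{tn}y\in A$.
By the choice of $W$, there are $g\in G$ and $n,d\in[W]$ such that
\begin{equation}\label{progression}
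m^{jtd}\cdot g\,m^{tn}y\in A\qquad\text{for }j=0,1,\ldots,L.
\end{equation}
Since $td\in T$, there is $h\in G$ with $a:=htd\in A$. Taking
$j=0,h,\ldots,\ell h$ in \eqref{progression}, we see that $g\,m^{tn}y\in B_a$.

The numbers $g\,m^{tn}$ and $a$ depend on $y$, but they lie in the finite sets
$H=GF$ and $D=A\cap tG[W]$, which do not. Therefore
$$Y\subseteq H^{-1}\Big(\bigcup_{a\in D}B_a\Big).$$
So the union is piecewise syndetic, and by Lemma \ref{partition} so is $B_a$ for some
$a\in D$. Finally, $a\in A$ and $a\ge t>M$.
\end{proof}

\begin{theorem}\label{special}
Let $A\subseteq\N$ be piecewise syndetic, let $m,N\in\N$, and let
$f_n:\N^{n-1}\to\N$ for $n\ge2$. Then there is an increasing sequence
$(a_n)_{n\in\N}$ in $\N$ such that
$$m^{\lambda_1a_1+\ldots+\lambda_{k-1}a_{k-1}}\,a_k\in A$$
for all $k\in\N$ and all admissible $\lambda_1,\ldots,\lambda_{k-1}$.
\end{theorem}

\begin{proof}
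Let $A_1=A$ and $a_0=1$. Given $a_0,\ldots,a_{k-1}$ and a piecewise syndetic set
$A_k$, Lemma \ref{step} yields $a_k\in A_k$ with $a_k>a_{k-1}$ such that
$$A_{k+1}=\{x\in\N\mid m^{\lambda a_k}x\in A_k
\text{ for }0\le\lambda\le f_k(a_1,\ldots,a_{k-1})\}$$
is piecewise syndetic (for $k=1$ the bound on $\lambda$ is $N$).

If $\lambda_1,\ldots,\lambda_{k-1}$ are admissible, then multiplication by
$m^{\lambda_ia_i}$ maps $A_{i+1}$ into $A_i$ for each $i<k$. Applying these maps to
$a_k\in A_k$, for $i=k-1,\ldots,1$ in turn, we arrive in $A_1=A$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
If $\theta$ is constantly $1$, then by \eqref{element} the pattern is just
$\{a_n\mid n\in\N\}$, and any 1-1 sequence in an infinite color will do.

Otherwise, take any $s\in S$ with $m:=\theta(s)\ge2$. The map $x\mapsto xs$ is 1-1
on $\N$, because $\theta(xs)=m^x$. By Lemma \ref{partition}, the set
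$A=\{x\in\N\mid xs\in C_j\}$ is piecewise syndetic for some $j$. Apply
Theorem \ref{special} to $A$, $m$, $N$ and the functions
$(u_1,\ldots,u_{n-1})\mapsto f_n(u_1s,\ldots,u_{n-1}s)$. Call the resulting
increasing sequence $(x_n)$, and put $a_n=x_ns$. The sequence $(a_n)$ is 1-1, and it
has the same admissible coefficients as $(x_n)$. For such coefficients, the element
\eqref{element} is
$$\Big(\prod_{i<k}\theta(a_i)^{\lambda_i}\Big)\,a_k=
\big(m^{\lambda_1x_1+\ldots+\lambda_{k-1}x_{k-1}}\,x_k\big)\,s.$$
The number in parentheses on the right belongs to $A$, so this element belongs to
$C_j$.
\end{proof}

\begin{remark}
The one result we have quoted is itself an immediate consequence of the Main Theorem,
so every proof must in effect use it or reprove it. Indeed, let $\chi$ be a finite
coloring of $\N\cup\{0\}$, and let $v(x)$ be the exponent of $2$ in $x$. Color
$x\in\N$ by $\chi(v(x))$, and give $0$ a new color. For $S=(\N\cup\{0\},+)$ and
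$\theta(a)=2^a$, the theorem provides $a_1,a_2\ge1$ such that the numbers
$2^{\lambda a_1}a_2$, $0\le\lambda\le N$, have the same color. Then the progression
$v(a_2)+\lambda a_1$, $0\le\lambda\le N$, is $\chi$-monochromatic. The finite form
follows by compactness.
\end{remark}

\begin{remark}
In \cite{dr2} the Main Theorem is deduced from a statement that locates the pattern in
every member of a particular ultrafilter. We neither use nor reprove that
statement. Here a suitable color is identified instead by piecewise syndeticity.
\end{remark}

\section{Open questions}

The argument above leaves the following two points unsettled.

\begin{enumerate}
\item
Di Nasso and Ragosta \cite{dr2} ask whether, for a given $\ell$, the finite
products of $a_1,\ldots,a_\ell$ in the semigroup can be placed in the same color as
the infinite exponential pattern. Is there a variant of Lemma \ref{step} that
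achieves this?

\smallskip
\item
Suppose that $A$ and $\Phi$ in Theorem \ref{special} are computable. Each step of the
construction searches for $a$ and $G$ such that $G^{-1}B_a$ is thick. This is a
$\Pi^0_2$ condition, so the sequence can be taken computable from the second Turing
jump $\emptyset''$. Can this bound be lowered?
\end{enumerate}

\end{document}
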